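\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Positively curved Alexandrov $3$-spaces]{On positively curved three-dimensional Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem, due to Galaz-Garc\'ia and Guijarro and to Harvey and Searle, that the suspension of $\RP^2$ is, up to homeomorphism, the only closed, positively curved Alexandrov $3$-space that is not a manifold. Earlier proofs extend the curvature bound across the branch points of a branched cover and then apply a theorem of Epstein. We use neither result. First, we bound the size of the universal branched cover by an elementary argument that takes place away from the branch points. Second, we determine the deck group by computing one degree. As in earlier proofs, the Poincar\'e Conjecture and Livesay's theorem identify the space at the end.
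\end{abstract}
\maketitle

\section{Introduction and results}

Three is the lowest dimension in which an Alexandrov space can fail to be a topological manifold. In a closed (that is, compact and without boundary) Alexandrov $3$-space, this failure occurs at finitely many points, each with a projective plane as its space of directions. In positive curvature, a single such point determines the topology of the whole space. This was shown by Galaz-Garc\'ia and Guijarro \cite[Theorem~1.1]{GG} and, independently, by Harvey and Searle \cite{HaS}. The purpose of this note is to prove their theorem with less machinery.

\begin{thm}[Singular Alexandrov $3$-spaces of positive curvature]
\label{T:MAIN}
Suppose that $X$ is a closed Alexandrov $3$-space of positive curvature and that some space of directions of $X$ is homeomorphic to $\RP^2$. Then $X$ is homeomorphic to the suspension $\Susp(\RP^2)$.
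\end{thm}

The argument in \cite{GG} has three steps, each resting on quoted results. The first asserts that the orientable double branched cover of $X$ is an Alexandrov space with the same curvature bound, so that its fundamental group is finite. Both \cite{GG} and \cite{HaS} take this from a method of Grove and Wilking \cite[Section~5]{GW}, which combines the gradient exponential map, a measure estimate and an adaptation of the globalization theorem. Deng, Galaz-Garc\'ia, Guijarro and Munn \cite[Section~2.2]{DGGM} later deduced it from Li's globalization theorem for probabilistically convex spaces \cite{Li}, which in turn builds on work of Petrunin \cite{Pet}. The second step is Epstein's theorem on nonorientable $3$-manifolds with finite fundamental group \cite{Ep}. The third invokes the Poincar\'e Conjecture and Livesay's theorem.

Our starting point is that the first step proves much more than is needed. If the universal branched cover were unbounded, a counting argument would give two points at distance $4$ such that no shortest path between them meets a branch point. One such pair already contradicts the bound $\curv\geq 1$, and we show this using only the basic properties of angles. Thus we obtain the following statement without ever proving that a branched cover of $X$ is an Alexandrov space.

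\begin{prop}[Finiteness]
\label{P:FIN}
Let $X$ be as in Theorem~\ref{T:MAIN} and let $F$ be its set of non-manifold points. Then $\pi_1(X\setminus F)$ is finite.
\end{prop}

The proof is in Section~\ref{S:FIN}. In place of the second step we use the next proposition, which we prove in Section~\ref{S:ACT} by an argument of Borsuk--Ulam type.

\begin{prop}[Actions with isolated fixed points]
\label{P:ACT}
Let a finite group $G$ act simplicially on a closed, simply connected $3$-manifold $Z$. Suppose that nontrivial elements fix only vertices, that the orientation preserving subgroup $G^+$ acts freely, and that $G\neq G^+$. Then $G$ has order two.
\end{prop}

We do not simplify the third step. It takes a few lines and appears in Section~\ref{S:MAIN}.

\begin{rem}
Several ideas below come from earlier work. The unique continuation of geodesics through branch points (Lemma~\ref{L:BRANCH}) was observed in \cite{GW,DGGM}, and \cite{DGGM} uses it to show that few geodesics meet them. Comparison near a geodesic of an incomplete space is due to Petrunin \cite{Pet}; see also \cite[Section~2]{Li}. Sliding the vertex of a hinge is the basic move in the cat's cradle construction of Alexander and Bishop \cite{AB} and, together with induction on the scale, in the proofs of Toponogov's theorem in \cite{AKP,LS}. In Lemma~\ref{L:MYERS} we apply this move once, to an extremal hinge, which removes the need for an infinite iteration or for radial curves. Proposition~\ref{P:ACT} is a form of Epstein's theorem, and the divisibility argument that ends its proof is the one used by Dold \cite{Do}. For related restrictions on dihedral and orientation reversing actions on spheres, see Edmonds \cite{Ed}.
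\end{rem}

\subsection*{A brief overview of the results we use}
We rescale so that $\curv X\geq 1$. We write $|pq|$ for distance and put $f_p(q)=\cos|pq|$. A \emph{geodesic} is a shortest path with unit speed.

A continuous function $u(t)$ is \emph{sine-convex} if $u''+u\geq 0$ as a distribution or, equivalently, if near each $t_0$ the quotient $u(t)/\cos(t-t_0)$ is a convex function of $\tan(t-t_0)$. Such a function has one-sided derivatives, and a continuous function that is locally touched from below at every point by a sine-convex function is sine-convex. A function on a metric space is sine-convex if it is so along geodesics.

Apart from basic algebraic topology and the triangulability of $3$-manifolds, we quote the following three facts.

\begin{enumerate}
\item \emph{Basic comparison geometry} \cite[Chapters 4 and 10]{BBI}. In an Alexandrov space of dimension at least two with $\curv\geq1$, each $f_p$ is sine-convex and triangles have perimeter at most $2\pi$. Geodesics do not branch, and two geodesics making angle zero coincide where both are defined. Adjacent angles add up to $\pi$, and angles are lower semicontinuous under convergence of geodesics. If a geodesic $c$ makes an angle $\alpha$ with a geodesic from $c(0)$ to $p$, then
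\begin{equation}
\label{E:VAR}
|p\,c(t)|\leq |p\,c(0)|-t\cos\alpha+o(t)\qquad\text{as }t\to0^+.
\end{equation}
Each space of directions $\Sigma_x$ of $X$ has $\curv\geq 1$ and is homeomorphic to $\sphere^2$ or $\RP^2$.

\item \emph{Perelman's conical neighborhood theorem}, in the form given by his stability theorem \cite[Theorem~7.11]{Ka}. Let $x\in X$ and let $D$ be the open ball of radius $3$ about the vertex of the Euclidean cone over $\Sigma_x$. There are positive numbers $r_j,\varepsilon_j\to0$ and open embeddings $e_j:D\to X$, sending the vertex to $x$, such that $e_j(D)\supset B(x,2r_j)$ and
\begin{equation}
\label{E:CONE}
\bigl|\,r_j^{-1}|e_j(v)\,e_j(w)|-|vw|\,\bigr|\leq\varepsilon_j\qquad\text{for all }v,w\in D.
\end{equation}
In particular, $F$ is finite and consists of the points with $\Sigma_x\cong\RP^2$.

\item \emph{The Poincar\'e Conjecture and Livesay's theorem.} A closed, simply connected $3$-manifold is homeomorphic to $\sphere^3$ (Perelman; see \cite{MT}). An involution of $\sphere^3$ with exactly two fixed points is conjugate to the suspension of the antipodal map of $\sphere^2$ (\cite{HiS,Liv}; see also \cite{Ru}).
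\end{enumerate}

We will work in the universal branched cover of $X$, whose construction we now recall. Put $G=\pi_1(X\setminus F)$.

\begin{lem}
\label{L:COVER}
The group $G$ acts simplicially on a simply connected $3$-manifold $Z$ with quotient map $\pr:Z\to X$, and the following hold for $E=\pr^{-1}(F)$.
\begin{enumerate}
\item[(a)] The map $Z\setminus E\to X\setminus F$ is the universal cover. Each $b\in E$ is a vertex whose stabilizer has order two and acts near $b$ as $\{\pm\mathrm{id}\}$ acts on $\RR^3$.
\item[(b)] There is a proper geodesic metric on $Z$ for which $\pr$ is $1$-Lipschitz and is a local isometry off $E$. Moreover, $|bz|=|\pr(b)\pr(z)|$ for $z$ near $b\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $X$ is a compact $3$-manifold with cones attached to its boundary components, which are projective planes. Triangulate it accordingly. The nontrivial loop in a punctured cone $\RP^2\times(0,1)$ reverses orientation, so it is nontrivial in $G$. Hence each punctured cone lifts to copies of $\sphere^2\times(0,1)$ in the universal cover of $X\setminus F$. Adding a cone point to each copy gives $Z$ and proves (a).

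Measure paths in $Z$ by the lengths of their projections. Short geodesics issuing from $\pr(z)$ lift to paths issuing from $z$, in two ways if $z\in E$. It follows that the resulting length metric induces the topology of $Z$ and has the local properties in (b). It is complete, because $Z$ is locally compact and $G$ acts cocompactly by isometries. By the Hopf--Rinow theorem it is proper and geodesic.
\end{proof}

\section{Geodesics in the universal branched cover}
\label{S:FIN}

\subsection{Geodesics through branch points}

\begin{lem}
\label{L:BRANCH}
Two geodesics in $Z$ of equal length that share a nontrivial initial segment coincide.
\end{lem}

\begin{proof}
They could only separate at a point $b\in E$. So let $\beta_0,\beta_1,\beta_2$ be geodesics issuing from $b$, with $|\beta_0(r)\beta_i(r)|=2r$ for $i=1,2$ and small $r$. We must show that $\beta_1=\beta_2$ near $b$.

Let $x=\pr(b)$. The universal cover $\tilde\Sigma$ of $\Sigma_x$ is unbranched, so it has $\curv\geq1$. Let $\tilde D$ be the open ball of radius $3$ about the vertex of the cone over $\tilde\Sigma$. As in Lemma~\ref{L:COVER}, the $e_j$ lift to embeddings $\tilde e_j:\tilde D\to Z$ whose images contain $B(b,2r_j)$. For $i=0,1,2$, write $\beta_i(r_j)=\tilde e_j(v^i_j)$. By \eqref{E:CONE}, we may assume that $v^i_j$ converges to a unit vector $\xi_i\in\tilde\Sigma$.

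Suppose that, for $i=1$ or $2$, the distance from $\xi_0$ to $\xi_i$ in $\tilde\Sigma$ is less than $\pi$. These points are then joined in the closed unit ball of the cone by a segment of length $L<2$ that misses the vertex. Choose $0<\rho<1/4$ so that the projection $\tilde D\to D$, $w\mapsto\bar w$, maps $B(w,2\rho)$ isometrically onto $B(\bar w,2\rho)$ for all $w$ near the segment. Fix a subdivision of the segment into steps shorter than $\rho$, and replace its endpoints by $v_j^0$ and $v_j^i$. If $w,w'$ are consecutive points, a geodesic in $X$ from $e_j(\bar w)$ to $e_j(\bar w')$ has length at most $r_j(|ww'|+\varepsilon_j)$. For large $j$ it stays in $B(x,2r_j)$, hence in $e_j(B(\bar w,2\rho))$ by \eqref{E:CONE}, and so it lifts to a path from $\tilde e_j(w)$ to $\tilde e_j(w')$. Summing over the steps gives $2r_j\leq r_j(L+o(1))$, which is false.

Thus $\xi_1$ and $\xi_2$ are both at distance at least $\pi$ from $\xi_0$, and the perimeter bound forces $\xi_1=\xi_2$. By \eqref{E:CONE}, the projections of $\beta_1$ and $\beta_2$, which are geodesics near $x$, make angle zero and hence agree there. So $v_j^1$ and $v_j^2$ have the same image in $D$ and the same limit, which is not the vertex. They are therefore equal for large $j$, and uniqueness of lifts gives $\beta_1=\beta_2$ on $[0,r_j]$.
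\end{proof}

\subsection{Geodesics away from branch points}
A \emph{hinge} is a pair of geodesics $[xp]$, $[xq]$ with vertex $x\in Z\setminus E$. All our hinges have sides shorter than $\pi$. The properties of angles recalled above are local at the vertex, so they hold for these hinges. So does \eqref{E:VAR}, by applying it to a point of $[xp]$ close to $x$. If the hinge has angle $\alpha$, put
\[
H(p,x,q)=\cos|xp|\cos|xq|+\sin|xp|\sin|xq|\cos\alpha,
\]
with the choice of sides understood. This is the cosine of the third side of the corresponding hinge in the unit sphere. It is symmetric in $p$ and $q$, and $H(p,q,q)=\cos|pq|$. We call the hinge \emph{good} if $H(p,x,q)\leq\cos|pq|$. We need two observations.

First, slide the vertex along $[xq]$ to a point $x'$, and join $x'$ to $p$ by any geodesic. If $[xx']$ misses $E$ and $f_p$ is sine-convex near $[xx']$, then
\begin{equation}
\label{E:SLIDE}
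H(p,x,q)\leq H(p,x',q).
\end{equation}
Indeed, let $c:[0,L]\to Z$ parametrize $[xq]$, with $x'=c(s)$, and let $u=f_p\circ c$. The function $k(t)=u(t)\cos(L-t)+u'(t)\sin(L-t)$ is nondecreasing, since $k'=(u''+u)\sin(L-t)$. Let $\alpha$ and $\alpha'$ be the angles of the two hinges. Applying \eqref{E:VAR} forwards at $x$, and backwards at $x'$ with the adjacent angle $\pi-\alpha'$, we get
\[
u'(0^+)\geq\sin|xp|\cos\alpha,\qquad u'(s^-)\leq\sin|x'p|\cos\alpha'.
\]
Hence $H(p,x,q)\leq k(0^+)\leq k(s^-)\leq H(p,x',q)$. In particular, the hinge is good if we can slide all the way to $x'=q$.

Second, let $m$ be the midpoint of a geodesic $[py]$ of length $2a$. A geodesic $[mq]$ forms two hinges with the halves of $[py]$, and their angles add up to $\pi$. If both are good, adding the two inequalities gives
\begin{equation}
\label{E:MID}
f_p(q)+f_y(q)\geq 2\cos a\cdot f_m(q).
\end{equation}

\begin{lem}
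\label{L:MYERS}
If two points of $Z$ are at distance $4$, then some geodesic between them meets $E$.
\end{lem}

\begin{proof}
Suppose not. The union of all geodesics between the two points is compact, so it has an open neighborhood $U$ whose closure is compact and misses $E$. Call a pair $(p,y)$ \emph{clear} if every geodesic from $p$ to $y$ lies in $U$. Since $Z$ is proper, clear pairs form an open subset of $Z\times Z$. If $x$ lies on a geodesic joining a clear pair $(p,y)$, then $(p,x)$ and $(x,y)$ are clear. We will prove the following statement for $\ell=\pi$:
\begin{equation}
\tag{$C_\ell$}
\text{if $(p,y)$ is clear and $|py|<\ell$, then $f_p$ is sine-convex near $y$.}
\end{equation}
It holds for all small $\ell$, because $\pr$ is isometric on balls of a fixed radius centered in $U$. It therefore suffices to deduce $(C_{2\ell})$ from $(C_\ell)$ when $\ell\leq\pi/2$. We do this in Steps 1 and 2.

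Let $(p,y)$ be clear, with $0<|py|=2a<2\ell$, and let $m$ be the midpoint of a geodesic $[py]$. For $q$ close to $y$, choose a geodesic $[mq]$.

\medskip
\noindent\textbf{Step 1.} \emph{The hinge $(p,m,q)$ is good.} Fix $A$ with $a<A<\min\{\ell,2a\}$ and consider the compact set
\[
K=\{\,x\in Z:\ |px|\leq A,\ \ |xq|\leq A,\ \ |px|+|xq|\leq|pm|+|mq|\,\}.
\]
For $q$ close to $y$, it contains $m$ but neither $p$ nor $q$. As $q\to y$, points of $K$ can only accumulate on geodesics from $p$ to $y$. Hence, for $q$ close to $y$, the pairs $(p,x)$ and $(q,x)$ are clear for every $x\in K$. By $(C_\ell)$, both $f_p$ and $f_q$ are sine-convex near $K$.

The hinges $(p,x,q)$ with $x\in K$ form a compact family, on which $H$ is upper semicontinuous. Among those that maximize $H$, choose one that minimizes $|px|+|xq|$. This sum is less than $2A$, so one of its terms is less than $A$. The rest of this step is symmetric in $p$ and $q$, so assume $|px|<A$.

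Slide $x$ slightly along $[xq]$ to a point $x'$. The sum of the sides does not increase, so $x'\in K$. By \eqref{E:SLIDE}, the new hinge also maximizes $H$, so the sum does not decrease either. This means that $|px'|=|px|+|xx'|$, and the angle at $x$ is $\pi$. Since $|pq|\leq|px|+|xq|<\pi$, we conclude that
\[
H(p,m,q)\leq H(p,x,q)=\cos(|px|+|xq|)\leq\cos|pq|.
\]

\noindent\textbf{Step 2.} \emph{$(C_{2\ell})$ holds.} For $q$ close to $y$, all pairs $(q,x)$ with $x\in[my]$ are clear and at distance less than $\ell$. So $f_q$ is sine-convex near $[my]$, and sliding $m$ to $y$ shows that the hinge $(q,m,y)$ is good too. By \eqref{E:MID},
\[
f_p\geq 2\cos a\cdot f_m-f_y\quad\text{near $y$, with equality at $y$.}
\]
Along any geodesic $c$ with $c(0)=y$, the right-hand side is sine-convex near $0$. Indeed, $\cos a>0$, the function $f_m$ is sine-convex near $y$ by $(C_\ell)$, and $f_y(c(t))=\cos t$ solves $u''+u=0$. We have such a lower support function at each $y\neq p$ in the open set where $(p,y)$ is clear and $|py|<2\ell$, and the point $y=p$ is covered by $(C_\ell)$. Hence $f_p$ is sine-convex on this set.

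\medskip
\noindent\textbf{Step 3.} \emph{The contradiction.} Now let $(p,y)$ be the original clear pair, at distance $4$, and let $m$ be the midpoint of a geodesic $[py]$. By $(C_\pi)$, the functions $f_p$ and $f_y$ are sine-convex near $m$. For $q\neq m$ close to $m$, sliding $m$ to $q$ shows that both hinges in \eqref{E:MID} are good. Since $\cos2<0$,
\[
\cos|pq|+\cos|yq|\geq2\cos2\cdot\cos|mq|>2\cos2.
\]
On the other hand, $m$ has arbitrarily small connected punctured neighborhoods, and $|pq|-|yq|$ takes both signs on each of them. So we can choose $q$ with $|pq|=|yq|$. This common value lies in $[2,\pi)$, and the left-hand side is then at most $2\cos 2$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:FIN}}
It suffices to show that $Z$ is compact, since $G$ is in bijection with a fiber of $\pr$, which is closed and discrete. Suppose that $Z$ is not compact, hence unbounded, and fix $p\in Z\setminus E$. The sphere $S=\{\,y:|py|=4\,\}$ separates the connected $3$-manifold $Z$, so it is uncountable.

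By Lemma~\ref{L:MYERS}, for each $y\in S$ there is some $b\in E$ with $|pb|+|by|=4$. A given $b$ can serve at most one $y$: a fixed geodesic $[pb]$ followed by $[by]$ is a geodesic of length $4$, and Lemma~\ref{L:BRANCH} determines its endpoint. As $E$ is countable, so is $S$, a contradiction. \hfill$\square$

\section{Finite group actions on homotopy $3$-spheres}
\label{S:ACT}

\subsection*{Proof of Proposition~\ref{P:ACT}}
By Poincar\'e duality and the Hurewicz theorem, $Z$ is $2$-connected, and a self-map of degree $d$ has Lefschetz number $1-d$. Thus every $g\in G\setminus G^+$ has a fixed point. Then $g^2\in G^+$ has one too, so $g^2=1$.

Fix $\iota\in G\setminus G^+$ and let $h\in G^+$ have order $n$. We must show that $n=1$. Since $\iota^2=(h\iota)^2=1$, the group $\Gamma=\langle h,\iota\rangle$ is dihedral of order $2n$. Let it act on $\sphere^3\subset\CC^2$ by
\[
h(z,w)=e^{2\pi i/n}(z,w),\qquad \iota(z,w)=(\bar z,\bar w).
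\]
Here $\langle h\rangle$ acts freely, $h^k\iota$ fixes the point $(e^{\pi ik/n},0)$, and $\iota$ \emph{preserves} orientation.

There is a $\Gamma$-equivariant map $\varphi:Z\to\sphere^3$. To construct it, choose one vertex in each orbit. Its stabilizer in $\Gamma$ is trivial or is generated by some $h^k\iota$, so we can send it to a point fixed by that stabilizer. The remaining simplices are permuted freely, and we extend over them one orbit at a time, in order of dimension, using that $\sphere^3$ is $2$-connected. As $\iota$ reverses the orientation of $Z$, the identity $\varphi\iota=\iota\varphi$ gives $\deg\varphi=0$.

In the same way, there is an $\langle h\rangle$-equivariant map $\psi:\sphere^3\to Z$. The composition $\psi\varphi$ has degree zero, so its Lefschetz number is $1$. But it commutes with the free action of $\langle h\rangle$, and we can make it cellular by lifting a homotopy from $Z/\langle h\rangle$. The diagonal entries of the induced chain maps are then constant on orbits of simplices, and each orbit has $n$ elements. By the Hopf trace formula, $n$ divides $1$. \hfill$\square$

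\section{The classification in positive curvature}
\label{S:MAIN}

\subsection{Proof of Theorem~\ref{T:MAIN}}
Let $Z$, $G$ and $E$ be as in Lemma~\ref{L:COVER}. By Proposition~\ref{P:FIN}, $G$ is finite and $Z$ is closed. A nontrivial element of $G$ can fix only points of $E$, and if it fixes one, it reverses orientation. Such elements exist because $E\neq\emptyset$. Proposition~\ref{P:ACT} now gives $G=\{1,\iota\}$.

The involution $\iota$ has Lefschetz number $2$. Near each fixed point it is conjugate to $-\mathrm{id}$, which has index $+1$, so there are exactly two fixed points. By the Poincar\'e Conjecture, $Z$ is homeomorphic to $\sphere^3$, and by Livesay's theorem $\iota$ is conjugate to the suspension of the antipodal map. Therefore $X=Z/\iota$ is homeomorphic to $\Susp(\RP^2)$. \hfill$\square$

\subsection{A corollary}
If a closed, positively curved Alexandrov $3$-space is a manifold, its fundamental group is finite by the usual diameter bound. Perelman's elliptization theorem says that a closed $3$-manifold with finite fundamental group is a spherical space form. We thus recover \cite[Corollary~2.2]{GG} in the same way as there.

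\begin{cor}
Up to homeomorphism, the closed Alexandrov $3$-spaces of positive curvature are the spherical space forms and $\Susp(\RP^2)$.
\end{cor}

\end{document}
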